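# Sharp support thresholds for smeary Fréchet means on spheres: global means and all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every dimension $m\ge2$ and every even order $r$, how far the support of a probability measure on $\mathbb S^m$ must extend from its Fréchet mean for that mean to be fully $r$-smeary. The support can avoid the antipode exactly when $r\le 4\lfloor m/4\rfloor$, and the sharp radius is then the largest node of a generalized Gauss quadrature rule. The lower bounds hold for all measures and all local means. The matching examples are smooth densities with a unique global mean. The threshold was previously known for $r=2$ and local means. We also prove Eltzner's conjecture that his smeary local means are global, and we construct directionally smeary global means of all even orders with support arbitrarily close to a hemisphere.

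## 1. Introduction

Let $d$ be the geodesic distance on the unit sphere $\mathbb S^m$, $m\ge2$, and fix $N\in\mathbb S^m$. For a probability measure $\mu$ put
$$F_\mu(p)=\int d(p,X)^2\,d\mu(X),\qquad \operatorname{rad}\mu=\max_{X\in\operatorname{supp}\mu}d(N,X).$$
Global and local minimizers of $F_\mu$ are called *global* and *local means*. We write $A\asymp B$ if $cB\le A\le CB$ for constants $c,C>0$.

Let $r\ge2$ be even. We call $N$ an *$r$-flat local mean* if it is a local mean and $F_\mu(p)-F_\mu(N)=O(d(p,N)^{r+2})$. We call it *fully $r$-smeary* if $F_\mu(p)-F_\mu(N)\asymp d(p,N)^{r+2}$ near $N$.

If $\operatorname{rad}\mu<\pi$, then $F_\mu$ is analytic near $N$. In that case only even orders can occur, and a local mean is $2$-flat exactly when its Hessian vanishes. *Directional* smeariness means that the Hessian is singular but nonzero.

### Known results

Smeariness was discovered on the circle by Hotz and Huckemann [HH]. Eltzner and Huckemann [EH] found $2$-smeary means on higher-dimensional spheres, with support containing $-N$. Tran [T] excluded smeariness for $m=2,3$ and rotationally symmetric densities vanishing near $-N$. Directionally smeary examples with atoms near $-N$ appear in [TEH].

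Eltzner [E] constructed, for $m\ge5$, $2$-smeary global means whose support misses a sufficiently small ball around $-N$. He obtained support radius $\pi/2+O(1/m)$ for local means, using an atom at $N$ together with a uniform ring or annulus. On numerical evidence he conjectured that these local means are global [E, end of Section 3].

The best known thresholds are due to Pal [P]. For absolutely continuous measures he proved the following.

* For $m\ge4$ there is an explicit $S_m\in(\pi/2,\pi)$ such that $\operatorname{rad}\mu\le S_m$ excludes full smeariness. Fully $2$-smeary **local** means exist with $\operatorname{rad}\mu<S_m+\varepsilon$.
* If $\operatorname{rad}\mu\le\pi/2$, the Hessian is positive definite. Directionally $2$-smeary **local** means with a rank-one Hessian exist with $\operatorname{rad}\mu<\pi/2+\varepsilon$.

Global minimality, which is needed for statements about sample Fréchet means, is not asserted in [P]. To my knowledge, no threshold for $r>2$ was known.

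### New results

Put $\phi(t)=(\arccos t)^2$ and
$$u_0=1,\qquad u_j(R)=\sin^{2j}\!R\;\phi^{(2j)}(\cos R)\quad(j\ge1).$$
Let $\sigma_m$ be the uniform probability measure on $\mathbb S^m$. For a function $g$ of the radius, write $\mu(g)=\int g(d(N,X))\,d\mu(X)$. Thus $\sigma_m(g)=\kappa_m\int_0^\pi g(R)\sin^{m-1}\!R\,dR$, with a normalizing constant $\kappa_m$.

For $1\le n\le m/4$, we show in Section 4 that there are unique nodes $0<R_1<\dots<R_n<\pi$ and weights $\alpha_i>0$ with
$$\sum_{i=1}^n\alpha_iu_j(R_i)=\sigma_m(u_j),\qquad j=1,\dots,2n, \tag{1}$$
and that $\alpha_0:=1-\sum_{i\ge1}\alpha_i>0$. Define
$$S_{m,n}=R_n.$$
Let $\gamma_{m,n}$ be the measure with mass $\alpha_0$ at $N$ and mass $\alpha_i$ spread uniformly on $\{d(N,\cdot)=R_i\}$.

**Theorem 1.** Let $m\ge2$, let $r\ge2$ be even, and put $n=\lceil r/4\rceil$.

**(a)** Suppose $4n\le m$. If $N$ is an $r$-flat local mean of any probability measure $\mu$, then $\operatorname{rad}\mu\ge S_{m,n}$. If equality holds, then $d(N,X)$ has the same law under $\mu$ and $\gamma_{m,n}$. In particular, the inequality is strict for absolutely continuous $\mu$.

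**(b)** Suppose $4n\le m$. For every $\varepsilon>0$ there is a measure $\mu$ with a $C^\infty$ rotationally symmetric density and $\operatorname{rad}\mu<S_{m,n}+\varepsilon$, such that $N$ is its unique global mean and
$$F_\mu(p)=F_\mu(N)+c\,d(p,N)^{r+2}+O(d(p,N)^{r+4}),\qquad c>0. \tag{2}$$

**(c)** Suppose $4n>m$. If $N$ is an $r$-flat local mean of $\mu$, then $\operatorname{rad}\mu=\pi$. There is a smooth positive rotationally symmetric density with unique global mean $N$ that satisfies (2).

**(d)** For $m\ge4$ we have $S_m=S_{m,1}<S_{m,2}<\dots<S_{m,\lfloor m/4\rfloor}<\pi$. For fixed $n$ and $m\to\infty$,
$$S_{m,n}=\frac\pi2+\frac{\chi_n}{\sqrt m}+O\!\left(\frac1m\right),$$
where $\chi_n$ is the largest zero of the probabilists' Hermite polynomial $He_n$. Thus $\chi_1=0$, $\chi_2=1$, $\chi_3=\sqrt3$.

So Pal's radius $S_m$ is sharp for global means, and it is the threshold for both $r=2$ and $r=4$. Orders $6$ and $8$ can avoid the antipode only from dimension $8$ on, and they need a strictly larger radius.

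The next theorem covers both of Eltzner's families, and so proves his conjecture.

**Theorem 2.** Let $m\ge4$ and $0<b_1\le b_2<\pi$. Let $\mu$ be a mixture of $\delta_N$ and the uniform distribution on $\{b_1\le d(N,\cdot)\le b_2\}$, which is a ring if $b_1=b_2$. If $N$ is a local mean with zero Hessian, then $F_\mu$ is strictly convex and strictly increasing along every meridian from $N$ to $-N$. In particular, $N$ is the unique global mean.

For the directional case use coordinates $p=(p_0,\dots,p_m)$ with $N=(1,0,\dots,0)$.

**Theorem 3.** Let $m\ge2$ and $\varepsilon>0$, and let $k_1,\dots,k_{m-1}\ge1$ be integers. There is a measure $\mu$ with a $C^\infty$ density and $\operatorname{rad}\mu<\pi/2+\varepsilon$, such that $N$ is its unique global mean and, near $N$,
$$F_\mu(p)-F_\mu(N)\asymp p_m^2+\sum_{i=1}^{m-1}p_i^{2k_i}.$$

Hence the threshold $\pi/2$ is sharp for global means, for every Hessian rank $1,\dots,m-1$, and for all even orders in the degenerate directions.

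**Consequence for sample means.** Let $v_M$ be the normal coordinates of a measurably selected sample mean of $M$ independent observations, and let $\widetilde F=F_\mu\circ\exp_N$. By Nakabayashi's theorem [N], if $N$ is the unique global mean and $F_\mu$ is smooth near $N$, then $\sqrt M\,\nabla\widetilde F(v_M)$ converges in law to $\mathcal N(0,4\operatorname{Cov}(\log_NX))$. For the densities in Theorem 1, $\nabla\widetilde F(v)=(r+2)c|v|^rv\,(1+O(|v|^2))$. Therefore
$$M^{1/(2r+2)}v_M\Rightarrow|Z|^{-r/(r+1)}Z$$
for a nondegenerate centered Gaussian vector $Z$. For example, the rate $M^{-1/10}$ occurs on $\mathbb S^4$ with support radius arbitrarily close to $S_4$.

**Method.** We show that flatness at $N$ means that $\mu$ and $\sigma_m$ give the same integrals to the first few $u_j$, and that the $u_j$ form a Chebyshev system. Bounding supports and integrals by quadrature and Hermite interpolation is the classical Markov–Krein method [KS]. For related uses on spheres see [FL, CK]. The reduction to radial laws by averaging is used at order four in [P]. Global minimality comes from an identity linking dimensions $m$ and $m+2$.

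## 2. A family of kernels

The classical formula $R/\sin R=\int_0^\infty(\cosh\theta+\cos R)^{-1}d\theta$ shows that $\phi$ extends analytically to $(-1,\infty)$. It also gives, for $i\ge1$ and $-1<t\le1$,
$$(-1)^i\phi^{(i)}(t)=2(i-1)!\int_0^\infty\frac{d\theta}{(\cosh\theta+t)^i}\asymp(1+t)^{1/2-i}. \tag{3}$$
For the upper bound use $\cosh\theta\ge1+\theta^2/2$. For the lower bound integrate over $\theta\le\sqrt{1+t}$.

Thus, for $j\ge1$, the function $u_j$ is even and analytic on $(-\pi,\pi)$, is positive on $(0,\pi)$, and satisfies
$$u_j(R)\asymp R^{2j}\quad(R\downarrow0),\qquad u_j(R)\asymp(\pi-R)^{1-2j}\quad(R\uparrow\pi). \tag{4}$$
Differentiating $\phi(\cos R)=R^2$ twice, and then differentiating the result $i\ge1$ times in $t$, gives
$$(1-t^2)\phi''-t\phi'=2,\qquad(1-t^2)\phi^{(i+2)}-(2i+1)t\phi^{(i+1)}=i^2\phi^{(i)}. \tag{5}$$

Let $w_m(x)\propto(1-x^2)^{(m-3)/2}$ be the probability density on $(-1,1)$ of one coordinate of a uniform point of $\mathbb S^{m-1}$. Put
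$$a=\sin R\sin\psi,\qquad z=\cos R\cos\psi+ax.$$
By the law of cosines, the average of $F_\mu$ over $\{d(N,\cdot)=\psi\}$ is
$$\bar F_\mu(\psi)=\mu\Big(R\mapsto\int_{-1}^1\phi(z)w_m(x)\,dx\Big).$$
For rotationally symmetric $\mu$ we have $F_\mu(p)=\bar F_\mu(d(p,N))$.

For $j\ge1$ and $R,\psi\in[0,\pi)$ define
$$Y_j=a^{2j}(1-x^2)^j\phi^{(2j)}(z),\qquad V_j^m(R,\psi)=\int_{-1}^1Y_j\,w_m\,dx.$$
The kernel $V_j^m$ is symmetric, is positive for $R,\psi>0$, and is smooth where $R+\psi\ne\pi$. Finally put
$$L=\sin^2\!R\;\partial_R^2,\qquad\ell_j=2j(2j-1),$$
and write $L_\psi$ for the same operator in the variable $\psi$.

**Lemma 4.**

(i) $Lu_j=\ell_ju_j$ for $j\ge0$.

(ii) If $R+\psi\ne\pi$, then $(\ell_j-L)V_j^m=\dfrac{m-1-2j}{m-1+2j}\,V_{j+1}^m$.

(iii) If $0<\psi<\pi$, $q\in\{0,1,2\}$ and $q<m-2j$, then $V_j^m(\cdot,\psi)\in C^q[0,\pi)$.

(iv) For $0<\psi<\pi-\operatorname{rad}\mu$, and for all $\psi\in(0,\pi)$ if $m\ge3$,
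$$\sin^2\!\psi\;\bar F_\mu''(\psi)=2\sin^2\psi-\mu\big(V_1^m(\cdot,\psi)\big). \tag{6}$$

*Proof.* Write $s=\sin R$. Direct calculation gives
$$z_{RR}=-z,\qquad s\cos R\;z_R=ax-s^2z,\qquad z_R^2=1-z^2-(1-x^2)\sin^2\psi.$$
Evaluate all derivatives of $\phi$ at $z$. For $i\ge2$, these identities and (5) give
$$
\begin{aligned}
s^{-i}L\big(s^i\phi^{(i)}\big)
&=[i(i-1)-i^2s^2]\phi^{(i)}+[2iax-(2i+1)s^2z]\phi^{(i+1)}\\
&\qquad+[s^2(1-z^2)-a^2(1-x^2)]\phi^{(i+2)}\\
&=i(i-1)\phi^{(i)}+2iax\,\phi^{(i+1)}-a^2(1-x^2)\phi^{(i+2)}.
\end{aligned}\tag{7}
$$

(i) The case $j=0$ is trivial. Otherwise take $\psi=0$ and $i=2j$ in (7).

(ii) Take $i=2j$ in (7), multiply by $a^{2j}(1-x^2)^jw_m$, and integrate. Integration by parts gives
$$\int x(1-x^2)^j\phi^{(2j+1)}w_m\,dx=\frac{a}{m-1+2j}\int(1-x^2)^{j+1}\phi^{(2j+2)}w_m\,dx.$$
Hence $(L-\ell_j)V_j^m=\big(\frac{4j}{m-1+2j}-1\big)V_{j+1}^m$.

(iii) Only $R$ near $\pi-\psi$ needs attention, and there $a$ is bounded below. We have
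$$1+z=1+\cos(R+\psi)+a(1+x)\ge a(1+x),\qquad z_R^2\le2(1+z),\qquad|z_{RR}|\le1.$$
By (3), $|\partial_R^qY_j|\,w_m\le C(1+x)^{(m-2j-q)/2-1}$. This is integrable, so dominated convergence applies.

(iv) The identities for $z$ with $R$ and $\psi$ exchanged, together with (5), give $L_\psi\phi(z)=2\sin^2\psi-Y_1$. For $\psi<\pi-\operatorname{rad}\mu$ the integrand is smooth. In general $|\partial_\psi\phi(z)|\le2\pi$, and $Y_1\le C(1+x)^{-1/2}$ uniformly in $R,\psi$. The last bound is $w_m$-integrable for $m\ge3$, so we may differentiate under the integral. ∎

Dimensions $m$ and $m+2$ are linked by the operator
$$T=1-\frac{L}{m(m+1)}.$$
It satisfies $Tu_j=t_ju_j$, where $t_j=\dfrac{(m+2j)(m+1-2j)}{m(m+1)}$.

**Lemma 5.**

(i) For $m\ge4$ and $0<\psi<\pi$, we have $TV_1^{m+2}(\cdot,\psi)=V_1^m(\cdot,\psi)$ on $[0,\pi)$.

(ii) For $I=[b_1,b_2]\subset(0,\pi)$ and $g\in C^2(I)$,
$$\sigma_m(1_I\,Tg)=\sigma_{m+2}(1_I\,g)-\frac{\kappa_m}{m(m+1)}\Big[g'\sin^{m+1}-\,g\,(\sin^{m+1})'\Big]_{b_1}^{b_2}.$$

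(iii) If $1\le j\le m/2$, then $\sigma_m(u_j)<\infty$ and $\sigma_m(Tu_j)=\sigma_{m+2}(u_j)$.

*Proof.* (i) Formula (7) with $i=2$ says that $LY_1=-(1-x^2)\partial_x^2Y_1$. From $w_{m+2}=\frac m{m-1}(1-x^2)w_m$ we get
$$-\big((1-x^2)w_{m+2}\big)''=m(m+1)(w_{m+2}-w_m).$$
Two integrations by parts in $x$ prove (i) for $R\ne\pi-\psi$. Both sides are continuous by Lemma 4(iii).

(ii) Integrate by parts twice, using $(\sin^{m+1})''=m(m+1)\sin^{m-1}-(m+1)^2\sin^{m+1}$ and $\kappa_{m+2}=\frac{m+1}m\kappa_m$.

(iii) Let $b_1\downarrow0$ and $b_2\uparrow\pi$ in (ii). By (4), the integrals converge and the boundary terms tend to zero. ∎

## 3. The Taylor coefficients

Suppose $\operatorname{rad}\mu<\pi$. Then $\bar F_\mu$ is even and analytic near $0$, and we write
$$\bar F_\mu(\psi)=F_\mu(N)+\sum_{k\ge1}c_k(\mu)\psi^{2k}.$$
Define
$$A_j=\phi^{(2j)}(0),\qquad B_j=B_j^{(m)}=\prod_{i=0}^{j-1}\frac{m-1-2i}{m+2i},\qquad D_j(\mu)=A_j-B_j\,\mu(u_j).$$
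By (5), $A_1=2$ and $A_{j+1}=4j^2A_j$.

**Proposition 6.** Let $\operatorname{rad}\mu<\pi$.

(i) We have $c_1=\dots=c_{k-1}=0$ if and only if $D_1=\dots=D_{k-1}=0$. In that case $c_k$ is a positive multiple of $(-1)^{k-1}D_k$.

(ii) If $1\le j\le m/2$, then $B_j>0$ and $D_j=B_j\big(\sigma_m(u_j)-\mu(u_j)\big)$.

(iii) If $j=\lfloor m/2\rfloor+1$, then $D_j>0$.

*Proof.* (i) Apply $\prod_{i=1}^{k-1}(\ell_i-L_\psi)$ to (6). Use Lemma 4(ii) in the variable $\psi$, and the identity $(\ell_i-L_\psi)\sin^{2i}\psi=4i^2\sin^{2i+2}\psi$. The right side becomes
$$A_k\sin^{2k}\psi-\Big(\prod_{i=1}^{k-1}\frac{m-1-2i}{m-1+2i}\Big)\mu\big(V_k^m(\cdot,\psi)\big).$$
Uniformly for $R\le\operatorname{rad}\mu$,
$$V_k^m(R,\psi)=\psi^{2k}u_k(R)\int(1-x^2)^kw_m\,dx+O(\psi^{2k+2}),$$
and the integral equals $\prod_{i=0}^{k-1}\frac{m-1+2i}{m+2i}$. Therefore
$$\prod_{i=1}^{k-1}(\ell_i-L_\psi)\,L_\psi\bar F_\mu=D_k\psi^{2k}+O(\psi^{2k+2}). \tag{8}$$
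Also $L_\psi\psi^{2k}=\ell_k\psi^{2k}+O(\psi^{2k+2})$. So if $c_1=\dots=c_{k-1}=0$, then
$$D_k=c_k\,\ell_k\prod_{i=1}^{k-1}(\ell_i-\ell_k).$$
Induction on $k$ proves (i).

(ii) Positivity of $B_j$ is clear. We have $B_j^{(m)}=t_jB_j^{(m+2)}$, so by Lemma 5(iii) the number $B_j^{(m)}\sigma_m(u_j)$ is unchanged when $m$ is replaced by $m+2$. As $m\to\infty$, $B_j^{(m)}\to1$. Also $\sigma_m(u_j)\to u_j(\pi/2)=A_j$, because the weight $\sin^{m-1}$ concentrates at $\pi/2$ and $u_j\le C\sin^{-2j}$. Hence $B_j\sigma_m(u_j)=A_j$.

(iii) The last factor of $B_j$ is nonpositive and the others are positive. So $D_j\ge A_j>0$. ∎

Now let $N$ be an $r$-flat local mean, with $\operatorname{rad}\mu<\pi$ and $n=\lceil r/4\rceil$. Since $r+2\ge4n$, averaging gives $c_1=\dots=c_{2n-1}=0$ and $c_{2n}\ge0$. Thus
$$D_1=\dots=D_{2n-1}=0,\qquad D_{2n}\le0. \tag{9}$$

## 4. Interpolation and quadrature

For $g\in C^1[0,\pi)$ and $j\ge1$ put $W=u_jg'-u_j'g$. Then $W$ is continuous on $[0,\pi)$, and
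$$W(0)=0,\qquad W=u_j^2\,(g/u_j)',\qquad W'=\frac{u_j}{\sin^2R}\,(L-\ell_j)g. \tag{10}$$
The second identity holds on $(0,\pi)$, and the third at those points of $(0,\pi)$ where $g$ is twice differentiable.

**Lemma 7.** A nontrivial linear combination of $k$ of the functions $u_0,u_1,u_2,\dots$ has at most $k-1$ zeros in $(0,\pi)$, counted with multiplicity.

*Proof.* We use induction on $k$, the case $k=1$ being clear. Let $g$ have $k\ge2$ nonzero coefficients, including that of some $u_j$ with $j\ge1$. Suppose $g$ has $k$ zeros. By Rolle's theorem, $W$ has $k-1$ zeros in $(0,\pi)$. Since also $W(0)=0$, $W'$ has $k-1$ zeros in $(0,\pi)$. But $(L-\ell_j)g$ is a nontrivial combination of $k-1$ of the functions, a contradiction. ∎

So Lagrange and Hermite interpolation with $k$ conditions in $(0,\pi)$ are uniquely solvable in $U_k=\operatorname{span}(u_1,\dots,u_k)$.

Let $f\in C^1[0,\pi)$ be smooth off a finite set $E\subset(0,\pi)$. Put $f_0=f$ and $f_j=(L-\ell_j)f_{j-1}$. Call $f$ *$2n$-convex* if $f_0,\dots,f_{2n-1}$ extend to $C^1$ functions on $[0,\pi)$ and $f_{2n}>0$ on $(0,\pi)\setminus E$.

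**Lemma 8.** The functions $1$ and $u_{2n+1}$ are $2n$-convex. If $4n\le m$ and $0<\psi<\pi$, then so is $V_1^{m+2}(\cdot,\psi)$.

*Proof.* The first two cases follow from Lemma 4(i). In the third take $E=\{\pi-\psi\}$. By Lemma 4(ii),
$$f_j=(-1)^j\Big(\prod_{i=1}^j\frac{m+1-2i}{m+1+2i}\Big)V_{j+1}^{m+2}(\cdot,\psi).$$
The product is positive for $j\le2n$. For $j\le2n-1$ we have $(m+2)-2(j+1)\ge2$, so $f_j\in C^1$ by Lemma 4(iii). ∎

**Lemma 9.** Let $f$ be $2n$-convex.

(i) If $P\in U_{2n}$ agrees with $f$ at $2n$ distinct points $b_i\in(0,\pi)$, then $(f-P)(R)\prod_i(R-b_i)>0$ at all other points of $(0,\pi)$.

(ii) If $P\in U_{2n}$ agrees with $f$ in value and first derivative at $n$ distinct points of $(0,\pi)$, then $f-P\ge0$ and $f-P\not\equiv0$.

*Proof.* Say that $g$ has property $(\mathrm A_q)$ if there are points $x_0<\dots<x_q$ in $(0,\pi)$ with $(-1)^{q-i}g(x_i)\le0$ for all $i$. Let $g\in C^1[0,\pi)$ be smooth off $E$ and have $(\mathrm A_q)$, with $q\ge1$. We claim that $(L-\ell_j)g$ has $(\mathrm A_{q-1})$, with points outside $E$.

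Apply the mean value theorem to $g/u_j$. It gives $\xi_i\in(x_i,x_{i+1})$ with $(-1)^{q-1-i}W(\xi_i)\le0$ for $0\le i<q$. Put $\xi_{-1}=0$. Since $W(0)=0$,
$$(-1)^{q-1-i}\big(W(\xi_i)-W(\xi_{i-1})\big)\le0\qquad(0\le i<q).$$
As $W$ is continuous and $E$ is finite, we have $(-1)^{q-1-i}W'\le0$ at some point of $(\xi_{i-1},\xi_i)\setminus E$. By (10), the claim follows.

If (i) fails at $R$, then $R$ and the $b_i$ show that $f-P$ has $(\mathrm A_{2n})$. Apply the claim for $j=1,\dots,2n$. The product of these operators annihilates $P$, so $f_{2n}\le0$ at some point of $(0,\pi)\setminus E$. This is a contradiction.

For (ii), call the points $b_i$, interpolate at $b_i$ and $b_i+\epsilon$, and let $\epsilon\downarrow0$. Written in terms of values and difference quotients, the linear systems converge to the nonsingular Hermite system. So the interpolants converge to $P$, and (i) gives $f-P\ge0$. Finally $f\ne P$, because $f_{2n}\ne0$. ∎

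We use the following classical theorem of Markov and Krein [KS, Chapter II].

> Let $v_1,\dots,v_{2n}$ be continuous on a compact interval, and suppose that every nontrivial linear combination has at most $2n-1$ distinct zeros there. For every finite measure with a density that is positive in the interior, there is a unique rule with $n$ interior nodes and positive weights that integrates all the $v_j$ exactly.

**Construction of $\gamma_{m,n}$.** Let $4n\le m$ and $v_j=u_j/(u_1+u_{2n})$ for $1\le j\le 2n$. By (4), the $v_j$ extend continuously to $[0,\pi]$, and $\sum\beta_jv_j$ equals $\beta_1$ at $0$ and $\beta_{2n}$ at $\pi$. Each zero at an endpoint therefore removes one function from the combination. By Lemma 7, the hypothesis on zeros holds.

Apply the theorem to the finite measure $(u_1+u_{2n})\,\kappa_m\sin^{m-1}\!R\,dR$. This gives the unique solution of (1).

Let $P\in U_{2n}$ be the Hermite interpolant of the constant $1$ at $R_1,\dots,R_n$. By Lemmas 8 and 9(ii),
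$$\sum_{i=1}^n\alpha_i=\sum_{i=1}^n\alpha_iP(R_i)=\sigma_m(P)<1.$$
So $\alpha_0>0$. The probability measures $\gamma_{m,n}$ and $\sigma_m$ agree on $u_0,u_1,\dots,u_{2n}$.

## 5. The lower bounds

**Proof of Theorem 1(a).** Suppose $\operatorname{rad}\mu\le R_n$. By (9) and Proposition 6(ii),
$$\mu(u_j)=\sigma_m(u_j)\quad(j<2n),\qquad\mu(u_{2n})\ge\sigma_m(u_{2n}). \tag{11}$$
Choose a nonzero $P\in U_{2n}$ with double zeros at $R_1,\dots,R_{n-1}$ and a zero at $R_n$. By Lemma 7, these are all its zeros in $(0,\pi)$, with exactly these multiplicities, and its $u_{2n}$-coefficient is nonzero. Normalize that coefficient to $1$.

By (4), $P>0$ near $\pi$. Hence $P\le0$ on $[0,R_n]$, with equality only at $0,R_1,\dots,R_n$. On the other hand, (11) gives
$$\mu(P)\ge\sigma_m(P)=\gamma_{m,n}(P)=0.$$
So $d(N,X)\in\{0,R_1,\dots,R_n\}$ almost surely under $\mu$.

The matrix $(u_j(R_i))_{1\le i,j\le n}$ is nonsingular by Lemma 7. Thus the equations (11) for $1\le j\le n$ force the masses to be $\alpha_0,\dots,\alpha_n$. In particular $\operatorname{rad}\mu=R_n$, and $\mu$ has an atom at $N$. ∎

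**Proof of the first assertion of Theorem 1(c).** If $4n>m$, then $j=\lfloor m/2\rfloor+1\le2n$. If $\operatorname{rad}\mu<\pi$, then (9) gives $D_j\le0$, contradicting Proposition 6(iii). ∎

## 6. Global minimality

Let $4n\le m$ and $\operatorname{rad}\mu<\pi$. Fix $\psi\in(0,\pi)$ and put
$$f=V_1^{m+2}(\cdot,\psi).$$
This function is $C^2$ by Lemma 4(iii) and $2n$-convex by Lemma 8. The uniform measure on $\mathbb S^{m+2}$ has constant Fréchet function, so (6) in dimension $m+2$ gives $\sigma_{m+2}(f)=2\sin^2\psi$. By Lemma 5(i), formula (6) in dimension $m$ now reads
$$\sin^2\!\psi\;\bar F_\mu''(\psi)=\sigma_{m+2}(f)-\mu(Tf).$$
For any $P\in U_{2n}$ and $g=f-P$, Lemma 5(iii) turns this into
$$\sin^2\!\psi\;\bar F_\mu''(\psi)=\sigma_{m+2}(g)-\mu(Tg)+(\sigma_m-\mu)(TP). \tag{12}$$
Since $Tg(0)=0$, an atom at $N$ does not contribute to $\mu(Tg)$.

**Proposition 10.** For $\gamma=\gamma_{m,n}$ we have $\bar F_\gamma''>0$ on $(0,\pi)$, so $N$ is the unique global mean. Moreover $c_1(\gamma)=\dots=c_{2n}(\gamma)=0$ and $c_{2n+1}(\gamma)>0$.

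*Proof.* In (12), let $P$ be the Hermite interpolant of $f$ at $R_1,\dots,R_n$. The last term vanishes because $TP\in U_{2n}$. By Lemma 9(ii), $g\ge0$ and $\sigma_{m+2}(g)>0$. At each node $g=0$ and $g''\ge0$, so $Tg(R_i)\le0$. Hence $\bar F_\gamma''(\psi)>0$. Since $\bar F_\gamma'(0)=0$, the continuous function $\bar F_\gamma$ is strictly increasing on $[0,\pi]$.

Proposition 6 gives $c_1=\dots=c_{2n}=0$, and it remains to show $D_{2n+1}(\gamma)>0$. If $2n=\lfloor m/2\rfloor$, this is Proposition 6(iii). Otherwise $2n+1\le m/2$. Let $Q\in U_{2n}$ be the Hermite interpolant of $u_{2n+1}$ at the nodes. By Lemmas 8 and 9(ii),
$$\gamma(u_{2n+1})=\gamma(Q)=\sigma_m(Q)<\sigma_m(u_{2n+1}),$$
and Proposition 6(ii) applies. ∎

**Proof of Theorem 2.** Take $n=1$. By (9) and Proposition 6(ii), $\mu(u_1)=\sigma_m(u_1)$ and $\mu(u_2)\ge\sigma_m(u_2)$. Let $P=\beta_1u_1+\beta_2u_2$ interpolate $f$ at $b_1,b_2$, in the Hermite sense if $b_1=b_2$.

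On $(0,\pi)$ we have $(L-\ell_1)f<0$ and $(L-\ell_1)u_2>0$. By (10), $(f/u_1)'<0<(u_2/u_1)'$. Therefore $\beta_2<0$, and
$$(\sigma_m-\mu)(TP)=t_2\beta_2\,(\sigma_m-\mu)(u_2)\ge0.$$
By (12), it suffices to show $\mu(Tg)<\sigma_{m+2}(g)$. If $b_1=b_2$, this follows from Lemma 9(ii) as in Proposition 10.

Let $b_1<b_2$ and $I=[b_1,b_2]$. On the annulus $\mu=C\sigma_m$ for a constant $C$, and $C>1$ because $C\sigma_m(1_Iu_1)=\sigma_m(u_1)$. By Lemma 9(i), $g<0$ in the interior of $I$ and $g>0$ on $(0,\pi)\setminus I$. In particular $g'(b_1)\le0\le g'(b_2)$. Since $g(b_1)=g(b_2)=0$, Lemma 5(ii) gives
$$\mu(Tg)=C\sigma_m(1_ITg)\le C\sigma_{m+2}(1_Ig)\le\sigma_{m+2}(1_Ig)<\sigma_{m+2}(g).$$
Thus $\bar F_\mu''>0$ on $(0,\pi)$. Together with $\bar F_\mu'(0)=0$, this proves the theorem. ∎

**Proof of Theorem 1(b).** We smooth $\gamma=\gamma_{m,n}$ while controlling $2n$ integrals. Let $\xi$ be a random variable with a smooth density supported in $[1,2]$. For $(\tilde\alpha_i,\tilde R_i)_{i=1}^n$ near $(\alpha_i,R_i)_{i=1}^n$, put $\tilde R_0=0$ and $\tilde\alpha_0=1-\sum_{i\ge1}\tilde\alpha_i$. Consider the equations
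$$\sum_{i=0}^n\tilde\alpha_i\,\mathbb E\,u_j(\tilde R_i+\delta\xi)=\sigma_m(u_j)+\eta\,1_{\{j=2n\}},\qquad j=1,\dots,2n.$$
They are smooth in all variables near $\delta=\eta=0$, where $(\alpha_i,R_i)$ is a solution. There, the Jacobian in $(\tilde\alpha,\tilde R)$ has columns $(u_j(R_i))_j$ and $\alpha_i(u_j'(R_i))_j$. It is nonsingular by Lemma 7. The implicit function theorem gives solutions for small $(\delta,\eta)$ that tend to $(\alpha_i,R_i)$.

For small $\delta>0$ and $\eta\ge0$, let $\mu$ be the rotationally symmetric measure whose radial law is the mixture of the laws of $\tilde R_i+\delta\xi$ with weights $\tilde\alpha_i>0$. This radial law has a smooth density compactly supported in $(0,\pi)$, so $\mu$ has a smooth density. We may assume $S_{m,n}+\varepsilon<\pi$. For small parameters, $\operatorname{rad}\mu<S_{m,n}+\varepsilon$.

By Proposition 6, $c_1=\dots=c_{2n-1}=0$, and $c_{2n}$ is a positive multiple of $\eta$. Thus
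$$\bar F_\mu(\psi)-\bar F_\mu(0)=c_{2n}\psi^{4n}+c_{2n+1}\psi^{4n+2}+O(\psi^{4n+4}).$$
As $(\delta,\eta)\to0$, $\mu$ converges weakly to $\gamma$, and the supports stay a fixed distance from $-N$. So the remainder is uniform, and $c_{2n+1}(\mu)\to c_{2n+1}(\gamma)>0$. Since $c_{2n}\ge0$, there is $\psi_0>0$, independent of the small parameters, with $\bar F_\mu>\bar F_\mu(0)$ on $(0,\psi_0]$.

Also $\bar F_\mu\to\bar F_\gamma$ uniformly. By Proposition 10, $\bar F_\mu>\bar F_\mu(0)$ on $[\psi_0,\pi]$ for small parameters. Hence $N$ is the unique global mean.

Take $\eta>0$ if $r=4n-2$, and $\eta=0$ if $r=4n$. In both cases (2) holds. ∎

## 7. Full support and directional smeariness

**Lemma 11.** Let $s\ge1$ be an integer, let $\tau$ be a random variable in $(0,1]$, and put $K(t)=\mathbb E\,\phi(\tau t)$. For every polynomial $Q$ on $\mathbb S^s$ there are $\eta>0$ and a positive polynomial probability density $\rho$ with
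$$\int K(\langle q,\omega\rangle)\rho(\omega)\,d\sigma_s(\omega)=\text{const}+\eta\,Q(q),\qquad q\in\mathbb S^s.$$
The density can be chosen invariant under all orthogonal maps that preserve $Q$.

*Proof.* By the Funk–Hecke and Rodrigues formulas [G], the integral operator acts on spherical harmonics of degree $l\ge1$ as multiplication by a nonzero constant times
$$\int_{-1}^1K(t)\,\partial_t^l(1-t^2)^{l+s/2-1}dt=\int_{-1}^1(-1)^lK^{(l)}(t)(1-t^2)^{l+s/2-1}dt.$$
The boundary terms vanish because $K$ is bounded and, by (3), $|K^{(i)}(t)|\le C_i(1+t)^{1/2-i}$ for $i\ge1$. The last integral is positive by (3).

Divide each of the finitely many nonconstant harmonic components of $Q$ by its multiplier, and call the sum $h$. Then $\rho=1+\eta h$ works for small $\eta>0$. ∎

**End of the proof of Theorem 1(c).** Apply Lemma 11 with $s=m$, $\tau=1$ and $Q(q)=(1-\langle q,N\rangle)^{(r+2)/2}$. ∎

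**Proof of Theorem 3.** Assume $\varepsilon<\pi/2$. Let $\Sigma=\{p_m=0\}\cong\mathbb S^{m-1}$, a great subsphere through $N$, and let $e=(0,\dots,0,1)$. Let $\mu$ be the law of
$$X=\tau\omega+\sqrt{1-\tau^2}\,\zeta e.$$
Here $\tau,\omega,\zeta$ are independent, $\zeta$ is a uniform sign, $\tau$ has a smooth density supported in $[\delta,2\delta]$, and $\omega\in\Sigma$ has a smooth density chosen below. If $2\delta<\sin\varepsilon$, then $\mu$ has a smooth density and $\operatorname{rad}\mu<\pi/2+\varepsilon$.

Write $p=\sqrt{1-y^2}\,q+ye$ with $q\in\Sigma$. Then
$$F_\mu(p)=G(q,y):=\mathbb E\,\phi\Big(\tau\sqrt{1-y^2}\,\langle q,\omega\rangle+\sqrt{1-\tau^2}\,\zeta y\Big),$$
which is even in $y$. As $\delta\to0$,
$$G(q,y)\to\tfrac12\big(\phi(y)+\phi(-y)\big)=\frac{\pi^2}4+\arcsin^2y.$$
The convergence is uniform in $q$, $y$ and the law of $\omega$. For $|y|\le1/2$, the same is true of the second derivatives in $y$. Since $(\arcsin^2)''\ge2$, we can fix $\delta$ such that, for every law of $\omega$,
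$$G(q,y)-G(q,0)\asymp y^2\quad(|y|\le\tfrac12),\qquad G(q,y)>G(q,0)\quad(|y|\ge\tfrac12). \tag{13}$$

Now $G(q,0)=\mathbb E\,K(\langle q,\omega\rangle)$. By Lemma 11, we can choose the density of $\omega$ so that $G(q,0)=\text{const}+\eta Q(q)$, where
$$Q(q)=\sum_{i=1}^{m-1}q_i^{2k_i}+(1-q_0)^{\max_ik_i}.$$
This polynomial is nonnegative on $\Sigma$ and vanishes only at $N$. By (13), $N$ is the unique global mean.

Near $N$ we have $1-q_0\le\sum_{i\ge1}q_i^2$, so $Q(q)\asymp\sum_iq_i^{2k_i}\asymp\sum_ip_i^{2k_i}$. Since $y=p_m$, (13) gives the stated growth. ∎

## 8. The thresholds: proof of Theorem 1(d)

**Ordering.** Let $4(n+1)\le m$. By Proposition 10, $N$ is a $4n$-flat local mean of $\gamma_{m,n+1}$. Its radial law differs from that of $\gamma_{m,n}$, so part (a) gives $S_{m,n+1}>S_{m,n}$.

**The first threshold.** In [P], $h_m(R)$ is the coefficient $c_2$ for the uniform ring of radius $R$, and $S_m$ is the first zero of $h_m$ in $(\pi/2,\pi)$. Expanding (8) for $k=1,2$ gives $D_1=2c_1$ and $D_2=8c_1-120c_2$. Hence
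$$120\,h_m=B_2u_2-4B_1u_1.$$
By Lemma 7, this function has at most one zero in $(0,\pi)$. Since $0=c_2(\gamma_{m,1})=\alpha_1h_m(S_{m,1})$, we get $S_{m,1}=S_m$.

**Asymptotics.** Fix $n$ and put $y=R-\pi/2$. The functions $u_j$ do not depend on $m$, and neither do the constants below. By Lemma 7, for $0\le i\le2n$ there is $E_i\in\operatorname{span}(u_0,\dots,u_{2n})$ with
$$E_i=y^i+O(|y|^{2n+1}).$$
By the same lemma, $E_{2n}$ has no zero in $(0,\pi)$ other than $\pi/2$, and all its $2n+1$ coefficients are nonzero. So $E_{2n}>0$ on $[0,\pi)\setminus\{\pi/2\}$, and $E_{2n}\asymp u_{2n}$ near $\pi$. Consequently, on $[0,\pi)$,
$$y^{2n}+|E_i-y^i|\le CE_{2n}. \tag{14}$$

By (4), $E_{2n}\le Cy^{2n}(\cos y)^{1-4n}$. Since $\kappa_m=O(\sqrt m)$ and $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$, the measure $\gamma=\gamma_{m,n}$ satisfies
$$\gamma(E_{2n})=\sigma_m(E_{2n})=O(m^{-n}).$$
Together with (14) and $\gamma(E_i)=\sigma_m(E_i)$, this gives
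$$\alpha_0=O(m^{-n}),\qquad\gamma(y^i)=\sigma_m(y^i)+O(m^{-n}).$$

Let $Z$ be standard normal. Laplace's method gives $\sigma_m((\sqrt m\,y)^i)=\mathbb EZ^i+O(1/m)$. With $\xi_l=\sqrt m\,(R_l-\pi/2)$, we obtain
$$\sum_{l=1}^n\alpha_l\xi_l^i=\mathbb EZ^i+O(m^{-1/2}),\qquad0\le i\le2n-1.$$

The monic polynomial $H(\xi)=\prod_l(\xi-\xi_l)$ satisfies $\sum_l\alpha_lH(\xi_l)\xi_l^i=0$ for $0\le i<n$. This linear system for its coefficients is an $O(m^{-1/2})$ perturbation of the nonsingular system $\mathbb E[H(Z)Z^i]=0$, which defines $He_n$. The zeros of $He_n$ are simple, so $\xi_n=\chi_n+O(m^{-1/2})$. This is the stated expansion of $S_{m,n}$. ∎

## References

[CK] H. Cohn and A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007), 99–148.

[E] B. Eltzner, *Geometrical smeariness – a new phenomenon of Fréchet means*, Bernoulli 28 (2022), 239–254. Section numbers refer to arXiv:1908.04233.

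[EH] B. Eltzner and S. F. Huckemann, *A smeary central limit theorem for manifolds with application to high-dimensional spheres*, Ann. Statist. 47 (2019), 3360–3381.

[FL] G. Fazekas and V. I. Levenshtein, *On upper bounds for code distance and covering radius of designs in polynomial metric spaces*, J. Combin. Theory Ser. A 70 (1995), 267–288.

[G] H. Groemer, *Geometric Applications of Fourier Series and Spherical Harmonics*, Cambridge University Press, 1996.

[HH] T. Hotz and S. Huckemann, *Intrinsic means on the circle: uniqueness, locus and asymptotics*, Ann. Inst. Statist. Math. 67 (2015), 177–193.

[KS] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.

[N] Y. Nakabayashi, *Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means*, arXiv:2610.28301 (2026).

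[P] S. Pal, *Sharp support thresholds for smeariness of absolutely continuous measures on spheres*, arXiv:2606.02144 (2026).

[T] D. Tran, *Behavior of Fréchet mean and central limit theorems on spheres*, arXiv:1911.01985.

[TEH] D. Tran, B. Eltzner and S. Huckemann, *Smeariness begets finite sample smeariness*, arXiv:2103.00469 (2021).
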